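# Sampling repulsive Gibbs point processes in near-linear time and beyond the spectral threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich, Göbel, Katzmann, Krejca and Pappik sample a repulsive Gibbs point process of fugacity $\lambda<e/C_\phi$ on a region $V$ from a random graph with about $|V|^2$ vertices. We show that $O(|V|\log|V|)$ vertices suffice, for potentials of arbitrary range on general spaces, whenever $\lambda$ is below a threshold $\lambda_*\ge\max\{e/\Delta_\phi,\lambda_{\rm spec}\}$. For hard spheres in high dimension $d$ we prove $\lambda_*C_\phi\ge1.387^{d/2}$. This exceeds the best known bound, the spectral threshold $(1.359\ldots+o(1))^{d/2}$, by an exponential factor. In terms of $C_\phi$ alone, the tractable regime is exactly $\lambda C_\phi\le e$, unless NP = RP.

## 1 Introduction

A Gibbs point process describes a gas in a region $V$. It reweights a Poisson process of intensity $\lambda$, the fugacity, by a pair potential $\phi$, and it is repulsive if $\phi\ge0$. The standard example is the hard-sphere model. We ask for which $\lambda$ one can sample the process and approximate its partition function efficiently in the volume $|V|$. Known answers involve the temperedness constant $C_\phi$, the potential-weighted connective constant $\Delta_\phi$ and the spectral threshold $\lambda_{\rm spec}$, all defined in Section 1.1.

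Friedrich et al. [1] handled potentials of unbounded range by a reduction to the hard-core model on a random graph. For $\lambda<e/C_\phi$ they solve both tasks in time $\tilde O(|V|^4\varepsilon^{-6})$. For $\lambda<e/\Delta_\phi$ they need quasi-polynomial time. For bounded range in $\mathbb R^d$, near-linear samplers exist up to $e/\Delta_\phi$ [2, 3, 4].

Two recent works study the spatial birth–death dynamics. Kuchukova, Vempala and Zhang [5] brought spectral independence and the localization method of Chen and Eldan [8] to the continuum, and obtained a spectral gap for $\lambda<e/\Delta_\phi$. A gap yields a sampler with $O(|V|^2)$ updates, so we claim no novelty for polynomial time in that regime. Göbel, Jenssen, Michelen, Pappik, Perkins and Schiller [7] started from the gap that Kondratiev, Kuna and Ohlerich [6] proved for $\lambda<\lambda_{\rm spec}$. They deduced optimal mixing of block dynamics on boxes in $\mathbb R^d$, for exponentially decaying potentials. For hard spheres, $\lambda_{\rm spec}C_\phi=(e/2+o(1))^{d/2}$, which is to our knowledge the current record.

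**Our contributions.** We give a single sampler with a near-linear number of updates that covers both regimes and needs no assumption beyond $C_\phi<\infty$. We then show that, for hard spheres, it remains efficient exponentially far beyond $\lambda_{\rm spec}$.

### 1.1 Gibbs point processes

Let $(\mathbb X,\mathrm{dist})$ be a complete separable metric space with a reference measure $dx$ that is finite on bounded sets. Let $\phi:\mathbb X^2\to[0,\infty]$ be symmetric and measurable. Put $K=1-e^{-\phi}$, and write $K$ also for the integral operator with this kernel. We assume
$$C_\phi=\sup_x\int K(x,y)\,dy<\infty.$$
Let $\lambda_{\rm spec}\ge1/C_\phi$ be the supremum of all $\lambda$ with $1+\lambda K\succeq0$ on $L^2(dx)$. Following [2], let $\Delta_\phi=\lim_k W_k^{1/k}\le C_\phi$, where
$$W_k=\sup_{x_0}\int\prod_{j=1}^kK(x_{j-1},x_j)\prod_{i=0}^{j-2}\Big(1-K(x_i,x_j)\mathbf 1_{\mathrm{dist}(x_i,x_j)<\mathrm{dist}(x_i,x_{i+1})}\Big)\,dx_1\cdots dx_k .$$

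An *activity* is a bounded measurable function $a\ge0$ supported on a bounded measurable region $V$. For finite multisets $\eta\subset V$, write $\int F\,d\eta=\sum_{k\ge0}\frac1{k!}\int_{V^k}F$. The Gibbs point process is $\mu_a(d\eta)=w_a(\eta)\,d\eta/Z(a)$, where
$$w_a(\{x_1,\dots,x_k\})=\prod_ia(x_i)\prod_{i<j}e^{-\phi(x_i,x_j)},\qquad Z(a)=\int w_a\,d\eta .$$

Let $\rho_a$ be the intensity of $\mu_a$, and let $S_g=\sum_{x\in\eta}g(x)$. Define $\chi_V(\lambda)$ as the least $\chi\ge1$ such that
$$\mathrm{Var}_a(S_g)\le\chi\int g^2\rho_a$$
for all activities $a\le\lambda$ on $V$ and all bounded $g$. This is a spectral independence constant. Set
$$\chi(\lambda)=\sup_V\chi_V(\lambda),\qquad\lambda_*=\sup\{\lambda:\chi(\lambda)<\infty\}.$$

### 1.2 Algorithmic results

We use the random graph of [1]: draw $n$ independent uniform points $x_i\in V$, and join $i$ and $j$ independently with probability $K(x_i,x_j)$. Let $t_V(n)\ge n$ be the expected time needed to generate its points and edges. An $\varepsilon$-approximate sampler has total variation error at most $\varepsilon$. A randomized $\varepsilon$-approximation has relative error at most $\varepsilon$ with probability at least $2/3$.

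**Theorem 1.1.** *Let $\lambda<\lambda_*$, $|V|\ge2$ and $\varepsilon\in(0,1/2]$. With constants independent of $V$ and $\varepsilon$:*

1. *There is an $\varepsilon$-approximate sampler for $\mu_\lambda$ with expected running time $O(t_V(n))$, where $n=O(|V|\log(|V|/\varepsilon))$.*
2. *There is a randomized $\varepsilon$-approximation of $Z(\lambda)$ that uses $\tilde O(|V|\varepsilon^{-2})$ calls to this sampler.*

If drawing a point and evaluating $\phi$ take unit time, then $t_V(n)=O(n^2)$. If moreover $V$ is a cube in $\mathbb R^d$ and $K(x,y)\le k(|x-y|)$ for a nonincreasing $k$ that is integrable over $\mathbb R^d$, then sampling takes time $O(|V|\log^2(|V|/\varepsilon))$.

Theorem 1.1 rests on a modified log-Sobolev inequality that holds for all $\lambda<\lambda_*$. Dai Pra and Posta [10] proved such an inequality for $\lambda C_\phi<1$.

### 1.3 The fugacity regime

**Theorem 1.2.** *For every repulsive potential with $C_\phi<\infty$, we have $\lambda_*\ge\max\{e/\Delta_\phi,\lambda_{\rm spec}\}$.*

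Our main result goes past both thresholds. Let
$$\alpha_0=\frac2e\cdot\frac{2-\ln2}{\ln2}=1.3871\ldots,\qquad\text{whereas}\quad \frac e2=1.3591\ldots$$

**Theorem 1.3.** *Fix $\alpha\in(1,\alpha_0)$. For hard spheres in $\mathbb R^d$ with $d$ sufficiently large,*
$$\chi\big(\alpha^{d/2}/C_\phi\big)\le1+1/d .$$
*Hence $\lambda_*\ge\alpha^{d/2}/C_\phi$. Moreover, the birth–death dynamics has spectral gap at least $1/3$ for every bounded region and every activity $a\le\alpha^{d/2}/C_\phi$.*

A uniform gap of this kind is also the input from which [7] derives uniqueness of the Gibbs measure and analyticity of the pressure.

The proof has two parts. The spectral threshold allows the space available to new spheres to be an arbitrary set. We show by a heat-flow inequality that a set on which $K$ has a very negative eigenvalue must carry an exponentially larger positive one. We then show by a bootstrap in $\lambda$ that the available space is very unlikely to be such a set. We do not determine the optimal base of the exponential: Remark 5.6 shows only that it is at most $8$.

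For general potentials, the constant $e$ is sharp, and the endpoint is tractable.

**Theorem 1.4.** *If $\lambda C_\phi\le e$, both tasks can be solved with $\mathrm{poly}(1+\lambda|V|,1/\varepsilon)$ random graphs of that size, for one absolute polynomial. For every $c>e$, no polynomial-time randomized approximation of $Z(\lambda)$ works for all instances with $\lambda C_\phi\le c$, unless NP = RP.*

### 1.4 Organization

Section 2 collects standard identities. Section 3 proves Theorem 1.2, and Section 4 proves Theorems 1.1 and 1.4. Section 5 proves Theorem 1.3.

## 2 Preliminaries

Let $a_\eta(x)=a(x)\prod_{y\in\eta}(1-K(x,y))$, so that $w_a(\eta+\zeta)=w_a(\eta)w_{a_\eta}(\zeta)$. Put $q_a(x)=Z(a_x)/Z(a)\in(0,1]$. Then $\rho_a=aq_a$. We drop the subscript $a$ when it is clear, and a superscript $x$ refers to $\mu_{a_x}$. The Georgii–Nguyen–Zessin identity states that
$$\mathrm E\sum_{x\in\eta}u(x,\eta-x)=\mathrm E\int a_\eta(x)u(x,\eta)\,dx=\int\rho(x)\,\mathrm E^xu(x,\eta)\,dx.\tag{1}$$

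Differentiating the series for $Z$ gives $\frac d{ds}\ln Z(a+sb)=\int b\,q_{a+sb}$. Consequently,
$$|\ln Z(a)-\ln Z(a')|\le\|a-a'\|_1,\qquad q_a\ge e^{-\lambda C_\phi}\ \text{ for }a\le\lambda.\tag{2}$$
For bounded $y\ge-1$ and $s\in[0,1)$, put $b=(1+sy)a$ and $k=y/(1+sy)$. Then
$$\frac d{ds}\ln Z(b)=\int k\rho_b,\qquad\frac{d^2}{ds^2}\ln Z(b)=\mathrm{Var}_b(S_k)-\int k^2\rho_b.\tag{3}$$

In the *birth–death dynamics*, each point dies at rate $1$, and points are born with intensity $a_\eta$. This process is reversible and ergodic with stationary law $\mu_a$. Write $L$ for its generator and $D_xF=F(\eta+x)-F(\eta)$. Its Dirichlet form is
$$\mathcal E(F,G)=\mathrm E\int a_\eta(x)\,D_xF\,D_xG\,dx,\qquad\mathcal E(F)=\mathcal E(F,F).$$

## 3 Spectral independence

The first bound is the argument of [6], which we repeat because our space is general.

**Lemma 3.1.** *If $\lambda<\lambda_{\rm spec}$, then $\chi(\lambda)\le(1-\lambda/\lambda_{\rm spec})^{-1}$. In particular, $\chi(\lambda)\le(1-\lambda C_\phi)^{-1}$ if $\lambda C_\phi<1$.*

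*Proof.* Let $D^*u=\sum_{x\in\eta}u(x,\eta-x)-\int a_\eta(x)u(x,\eta)\,dx$. Then $L=-D^*D$, and (1) gives $\mathrm E[F\,D^*u]=\mathrm E\int a_\eta u\,D_xF\,dx$. Expanding the definition,
$$D_xD^*u=u(x,\eta)+K(a_\eta u)(x)+(D^*)^x(D_xu).$$
Taking $u=DF$ for bounded $F$, we obtain
$$\mathrm E(LF)^2=\mathcal E(F)+\mathrm E\langle a_\eta DF,K(a_\eta DF)\rangle+\int\rho(x)\,\mathcal E^x(D_xF)\,dx\ge(1-\lambda/\lambda_{\rm spec})\,\mathcal E(F).$$
So $\mathcal E(e^{tL}F)$ decays at rate at least $2(1-\lambda/\lambda_{\rm spec})$. Since $\mathrm{Var}F=2\int_0^\infty\mathcal E(e^{tL}F)\,dt$, the Poincaré inequality follows. Apply it to truncations of $S_g$, noting that $\mathcal E(S_g)=\int g^2\rho$. ∎

The second bound differentiates the recursion of Michelen and Perkins [2] and uses their square-root potential.

**Lemma 3.2.** *We have $\chi(\lambda)\le1+e^{\lambda C_\phi/2}\sum_{k\ge1}\big((\lambda/e)^kW_k\big)^{1/2}$.*

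*Proof.* Fix $a\le\lambda$. Given $x,y$ and $u\in[0,1]$, let
$$a'(z)=a(z)\Big(1-K(x,z)\big(\mathbf 1_{\mathrm{dist}(x,z)<\mathrm{dist}(x,y)}+u\mathbf 1_{\mathrm{dist}(x,z)=\mathrm{dist}(x,y)}\big)\Big).$$
For a function $f$ of an activity and a point, define
$$\mathcal Tf(a,x)=\int\!\!\int_0^1a(y)K(x,y)\,q_{a'}(y)\,f(a',y)\,du\,dy.$$

Pass from $a$ to $a_x$ by deleting the mass $aK(x,\cdot)$ in small pieces, in order of distance from $x$ and proportionally on spheres of positive mass. The gradient of $\ln Z$ is $q_a$, which by (2) is Lipschitz from $L^1$ to $L^\infty$. Letting the pieces shrink gives $-\ln q_a(x)=\mathcal T1(a,x)$.

Let $|g|\le1$, and put
$$I(a,x)=\frac d{ds}\ln q_{ae^{sg}}(x)\Big|_{s=0}=\int g\,(\rho_{a_x}-\rho_a).$$
Then $|I|\le2\lambda|V|$, and differentiating the recursion gives $|I|\le\mathcal T1+\mathcal T|I|$. By Cauchy–Schwarz and $q\ln(1/q)\le1/e$,
$$q_a(x)\,\mathcal Tf(a,x)^2\le\frac1e\int\!\!\int_0^1a(y)K(x,y)\,q_{a'}(y)f(a',y)^2\,du\,dy.$$
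When this is iterated $k$ times, the successive reductions of the activity supply the factors in $W_k$. Hence $q\,(\mathcal T^k1)^2\le(\lambda/e)^kW_k$.

Let $\Gamma$ be the asserted bound minus one, which we may assume finite. By (2), $\sum_{k\ge1}\mathcal T^k1\le\Gamma$, so $|I|\le\Gamma$. As $g$ was arbitrary, $\int|\rho_{a_x}-\rho_a|\le\Gamma$. Finally, by (1),
$$\mathrm{Var}(S_g)=\int g^2\rho+\iint g(x)g(y)\,\rho(x)\big(\rho_{a_x}(y)-\rho(y)\big)\,dx\,dy.$$
The kernel is symmetric, so the last term is at most $\Gamma\int g^2\rho$. ∎

Lemmas 3.1 and 3.2 prove Theorem 1.2.

## 4 Sampling and approximation

### 4.1 Functional inequalities

We use the localization of [8], whose variance form appears in the continuum in [5]. Let $\Phi(s)$ be $s^2$ or $s\ln s$, and put
$$B(s,t)=\Phi(s)-\Phi(t)-\Phi'(t)(s-t),\qquad\mathrm{Ent}^\Phi F=\mathrm E\Phi(F)-\Phi(\mathrm EF).$$
Functions $F$ are bounded, and in the entropy case also bounded below by a positive constant.

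**Lemma 4.1.** *Suppose that for all $\theta\in(0,1]$, all activities $b\le\theta\lambda$ on $V$ and all $F$,*
$$\int\rho_b(x)\,B\big(\mathrm E_b^xF(\cdot+x),\mathrm E_bF\big)\,dx\le c(\theta)\,\mathrm{Ent}_b^\Phi F.\tag{4}$$
*Then every $a\le\lambda$ satisfies*
$$\mathrm{Ent}^\Phi_aF\le\exp\Big(\int_0^1\frac{c(\theta)-1}\theta\,d\theta\Big)\,\mathrm E_a\!\int a_\eta(x)\,B\big(F(\eta+x),F(\eta)\big)\,dx.$$
*In particular,*
$$\mathrm{Var}_aF\le\exp\Big(\int_0^1\frac{\chi_V(\theta\lambda)-1}\theta\,d\theta\Big)\,\mathcal E(F).\tag{5}$$

*Proof.* Let
$$z_\theta(\eta)=\frac1{Z(a)}\int\theta^{|\zeta|}w_a(\eta+\zeta)\,d\zeta,\qquad f_\theta(\eta)=\mathrm E_{\theta a_\eta}F(\eta+\cdot).$$
If each point of a sample from $\mu_a$ is revealed with probability $1-\theta$, the revealed set has law $\pi_\theta=(1-\theta)^{|\eta|}z_\theta\,d\eta$. Given this set, the other points have law $\mu_{\theta a_\eta}$. Therefore
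$$U(\theta):=\mathrm E\Phi(F)-\int\Phi(f_\theta)\,d\pi_\theta=\int\mathrm{Ent}^\Phi_{\theta a_\eta}F(\eta+\cdot)\,d\pi_\theta.$$
We have $\partial_\theta z_\theta(\eta)=\int z_\theta(\eta+x)\,dx$, and the same identity holds for $z_\theta f_\theta$. This gives
$$U'(\theta)=\iint(1-\theta)^{|\eta|}z_\theta(\eta+x)\,B\big(f_\theta(\eta+x),f_\theta(\eta)\big)\,dx\,d\eta.$$
Since $\theta z_\theta(\eta+x)=z_\theta(\eta)\rho_{\theta a_\eta}(x)$, hypothesis (4) yields $\theta U'\le c(\theta)U$. Integrating from $U(0)=0$ bounds $U(1)$ by the stated multiple of $U'(0)$.

For (5), let $g(x)=\mathrm E_b^xF(\cdot+x)-\mathrm E_bF$. By (1), $\int g^2\rho_b=\mathrm{Cov}_b(F,S_g)$. Cauchy–Schwarz then gives (4) with $c(\theta)=\chi_V(\theta\lambda)$. ∎

For entropy we combine spectral independence with the lower bound on $q$, in the spirit of the discrete results [8, 11].

**Lemma 4.2.** *If $\lambda<\lambda_*$, there is a constant $C$ such that $\mathrm{Ent}_aF\le C\,\mathcal E(F,\ln F)$ for all $V$, all $a\le\lambda$ and all $F$.*

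*Proof.* Choose $\delta\in(0,1]$ with $\chi((1+\delta)\lambda)<\infty$. Let $b\le\theta\lambda$, and write $\chi=\chi((1+\delta)\theta\lambda)$. Let $y\ge-1$ be bounded, and put $y_1=\min(y,\delta)$. By (3),
$$\frac{d^2}{ds^2}\ln Z((1+sy_1)b)\le\frac{\chi-1}{1-s}\int y_1^2\,b.$$
Apply Taylor's formula to $y_1$, and (2) to the remaining part $y-y_1$. Using $b\le e^{\theta\lambda C_\phi}\rho_b$, we obtain
$$\ln\frac{Z((1+y)b)}{Z(b)}\le\int\rho_b\big(y+A\min(y^2,|y|)\big),\qquad A=e^{\theta\lambda C_\phi}(\chi-1)+\frac{e^{\theta\lambda C_\phi}-1}\delta .$$
By Lemma 3.1 and the monotonicity of $\chi(\cdot)$, we have $A\le A_0\theta$ for a constant $A_0$.

Normalize $\mathrm E_bF=1$, and put $s(x)=\mathrm E_b^xF(\cdot+x)$. For $\tau\in(0,1]$, take $y=\tau(s-1)$ and $g=\ln(1+y)\ge\tau\ln s$. The variational formula for entropy and (1) give
$$\mathrm{Ent}_bF\ge\mathrm E_b[FS_g]-\ln\mathrm E_be^{S_g}\ge\tau\int\rho_b\Big(B(s,1)-A\min\big(\tau(s-1)^2,|s-1|\big)\Big).$$
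Here $B(s,1)=s\ln s-s+1$. This function is of order $(s-1)^2$ on bounded intervals and grows superlinearly. So the minimum is at most $\gamma(\tau)B(s,1)$, where $\gamma(1)\le3$ and $\gamma(\tau)\to0$ as $\tau\to0$.

For $\theta\le1/(6A_0)$, take $\tau=1$, which gives (4) with $c(\theta)=1+O(\theta)$. For larger $\theta$, a fixed small $\tau$ gives $c(\theta)=O(1)$. Now apply Lemma 4.1 and $B(s,t)\le(s-t)\ln(s/t)$. ∎

Conversely, such an inequality implies a Poincaré inequality, and hence $\chi(\lambda)<\infty$. So $\lambda_*$ is the exact threshold for it.

### 4.2 The algorithms

*Proof of Theorem 1.1.* Start the dynamics from the empty configuration. The initial relative entropy is $\ln Z(\lambda)\le\lambda|V|$. By Lemma 4.2 and Pinsker's inequality, the total variation error is at most $\varepsilon/2$ at a time $T=O(\log(|V|/\varepsilon))$. We simulate the dynamics by its usual graphical construction.

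1. Draw the random graph with $n=\lceil2\lambda|V|T+\ln(2/\varepsilon)\rceil$ vertices.
2. Let vertex $i$ be born at the $i$-th arrival of a Poisson process of rate $\lambda|V|$. Give it an independent exponential lifetime of mean one.
3. In order of birth, accept a vertex if no accepted neighbor is alive at its birth.
4. Output the positions of the accepted vertices that are alive at time $T$.

Each pair of vertices is examined only at the later of the two births. Given the past, a proposal at $x$ is thus accepted with probability $\prod_{y\in\eta}(1-K(x,y))$. The simulation is exact unless all $n$ births precede $T$, which has probability at most $e^{(e-1)\lambda|V|T-n}\le\varepsilon/2$. This proves the first part.

For the second part, let $f(s)=\mathrm E_s|\eta|/s\in[0,|V|]$ and $\chi=\chi_V(\lambda)$. Then $\ln Z(\lambda)=\int_0^\lambda f$, and $|f'(s)|\le\chi|V|/s$ by (3). Let $N_i$ be the sizes of independent samples at fugacities $i\lambda/M$, for $i\le M$. As an estimator of $\ln Z(\lambda)$, the sum $\sum_iN_i/i$ has bias and variance at most $\chi\lambda|V|(1+\ln M)/M$. Take $M=\tilde O(\chi\lambda|V|\varepsilon^{-2})$, use samples of error $1/(10M)$, and apply Chebyshev's inequality. ∎

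For the claim about cubes we use a cell method, as in [12]. Divide $V$ into congruent cubes of side length in $[1,2]$, and number the points in each cell from $1$ to at most $J$, the maximal occupancy. For each cell offset $j$, select each of the $nJ$ pairs (vertex, number) with probability $p_j=\min\{1,k((|j|-\sqrt d)_+)\}$, using geometric jumps. If the indicated partner exists and has a larger index, keep the edge with probability $K/p_j$. Since $\sum_jp_j<\infty$, the expected time is $O(|V|+n\,\mathrm EJ)$, and $\mathrm EJ=O(n/|V|+\log n)$.

*Proof of Theorem 1.4.* We follow the treatment of the critical hard-core model in [9]. Let $\lambda C_\phi\le e$. Lemma 3.2 gives $\chi_V(\theta\lambda)-1\le8\sqrt\theta/(1-\theta)$. The inequality $S_g^2\le|\eta|S_{g^2}$ and (1) give $\chi_V(\theta\lambda)-1\le\theta\lambda|V|$. So the constant in (5) is $C_P=O((2+\lambda|V|)^8)$. The initial chi-square divergence is at most $e^{\lambda|V|}$. Hence the algorithms above work with $T=C_P(\lambda|V|+\ln(2/\varepsilon))$.

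For hardness, let $D\ge3$ and $\lambda>\lambda_c(D)=(D-1)^{D-1}/(D-2)^D$. Sly and Sun [13] showed that the hard-core partition function of $D$-regular graphs then has no fully polynomial randomized approximation scheme, unless NP = RP. Let $\mathbb X$ be the vertex set with counting measure. Put $\phi=\infty$ on edges and on the diagonal, and $\phi=0$ elsewhere. Then $Z(\lambda)$ is that partition function and $C_\phi=D+1$. Finally, $(D+1)\lambda_c(D)\to e$. ∎

## 5 Hard spheres beyond the spectral threshold

Let $K(x,y)=\mathbf 1_{|x-y|<1}$ on $\mathbb R^d$. Let $B_x$ be the open unit ball around $x$, and put $v=|B_x|=C_\phi$ and $m=d/2$. We assume
$$\Lambda:=\lambda v\le\alpha^m,\qquad\text{where }\alpha<\alpha_0<1/0.72,$$
and that $d$ is large. The symbol $\varepsilon_d$ denotes a quantity at most $e^{-cd}$ with $c=c(\alpha)>0$, which may change from line to line.

### 5.1 Negative eigenvalues force larger positive ones

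Fix a nonzero measurable $w:\mathbb R^d\to[0,1]$ with bounded support. Let $H=-\Delta/m^2$, where $\Delta$ is the Laplacian. For bounded $\varphi$, write $[\varphi]=w^{1/2}\varphi(H)w^{1/2}$. The map $\varphi\mapsto[\varphi]$ preserves order. Put
$$N(t)=\|[e^{-tmh}]\|,\qquad\Theta(x)=\ln\frac{1+x}{1-x}-x,$$
where $h\ge0$ is the spectral variable. The next proof uses the dimensional convexity of entropic interpolations [14, 15].

**Lemma 5.1.** *For every $t>0$ there is $\bar h\in(0,1/t)$ such that*
$$N(t)\le e^{-m\Theta(t\bar h)}\qquad\text{and}\qquad N(t')\ge e^{-(t'-t)m\bar h}N(t)\ \text{ for all }t'>0.$$

*Proof.* Write $N=N(t)$. The operator $[e^{-tmh}]$ is compact with a nonnegative kernel, so it has a unit top eigenvector $f\ge0$. Put $u=w^{1/2}f$, $u_s=e^{s\Delta/2}u$ and $T=2t/m$. Then
$$N=\langle u,u_T\rangle,\qquad Nu=wu_T\le u_T.$$
In particular, $u$ is bounded with bounded support, which justifies the integrations by parts below. Let $\bar h=\langle u,Hu_T\rangle/N$. The second assertion is Jensen's inequality for the spectral measure of $u$.

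Consider the probability densities $\pi_s=u_su_{T-s}/N$, and put
$$F(s)=\int\pi_s|\nabla\ln u_s|^2,\qquad J=m^2\bar h=\int\pi_s\,\nabla\ln u_s\cdot\nabla\ln u_{T-s}.$$
Thus $F(T/2)=J$, and $F(s)F(T-s)\ge J^2$ by Cauchy–Schwarz. We use the identities
$$(\partial_s-\tfrac12\Delta)(u_s\ln u_s)=-\frac{|\nabla u_s|^2}{2u_s},\qquad(\partial_s-\tfrac12\Delta)\frac{|\nabla u_s|^2}{u_s}=-u_s\|\nabla^2\ln u_s\|_{\rm HS}^2.$$
Integrate them against $u_{T-s}/N$. Since $\pi_0=\pi_T$, the first gives
$$\frac12\int_0^TF\,ds=\int\pi_0\ln\frac u{u_T}\le\ln\frac1N.$$
Since $\int\pi_s\Delta\ln u_s=-(F+J)$, the second gives $F'\le-(F+J)^2/d$.

Let $0\le\tau<T/2$ and $y=2J\tau/d$. Integrating the differential inequality backwards from $T/2$ shows that $y<1$ and $F(T/2-\tau)\ge J\frac{1+y}{1-y}$. The function $z+J^2/z$ increases for $z\ge J$, so
$$F(T/2-\tau)+F(T/2+\tau)\ge2J\,\frac{1+y^2}{1-y^2}.$$
At $\tau=T/2$ we have $y=t\bar h$. Therefore
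$$\ln\frac1N\ge m\int_0^{t\bar h}\frac{1+y^2}{1-y^2}\,dy=m\,\Theta(t\bar h),$$
and finiteness of the left side forces $t\bar h<1$. ∎

**Lemma 5.2.** *For every measurable $0\le r\le\lambda$ with bounded support,*
$$r^{1/2}Kr^{1/2}\succeq-\varepsilon_d\big(1+\|r^{1/2}Kr^{1/2}\|\big).$$

*Proof.* Take $w=r/\lambda$. By Fourier transformation, $r^{1/2}Kr^{1/2}=\Lambda[\psi]$, where
$$\psi(h)=\Gamma(m+1)(2/s)^mJ_m(s),\qquad s=m\sqrt h.$$
We use three classical facts about Bessel functions [16]:

- $|J_m|\le1$;
- $J_m(m)\sim c\,m^{-1/3}$ with $c>0$;
- $\psi(h)=\prod_i(1-m^2h/j_i^2)$, where the positive zeros $j_i$ of $J_m$ all exceed $m$.

The product formula shows that $\ln\psi$ is concave on $[0,1]$. With $t_0=1-\ln2$, Stirling's formula therefore gives
$$\psi(h)\ge e^{-t_0mh}\quad(h\le1),\qquad|\psi(h)|\le m\,e^{-t_0m}h^{-m/2}\quad(h\ge1).$$

Note that $\Theta(t_0)=\ln\alpha_0$. Choose $\delta>0$ with $\Theta(t_0-2\delta)>\ln\alpha$, and put
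$$t_1=t_0-\delta,\qquad\varphi(h)=m\,e^{-\delta m}e^{-t_1mh}+m\,0.53^m.$$
We have $\frac12\ln h\ge t_1(h-1)$ on $[1,2]$, and $e^{-t_0}2^{-1/2}<0.53$. Hence $\varphi(h)$ bounds both $|\psi(h)|$ and $e^{-t_0mh}$ for $h\ge1$. For all $h\ge0$ we thus have $\psi\ge-\varphi$ and $e^{-t_0mh}\le\psi+2\varphi$. It follows that
$$[\psi]\succeq-\|[\varphi]\|,\qquad N(t_0)\le\|[\psi]\|+2\|[\varphi]\|.\tag{6}$$

Apply Lemma 5.1 with $t=t_1$. If $\bar h\ge1-\delta$, then $N(t_1)\le e^{-m\Theta(t_0-2\delta)}$. Otherwise, $e^{-\delta m}N(t_1)\le e^{-\delta^2m}N(t_0)$. In both cases,
$$\|[\varphi]\|\le\varepsilon_d\big(N(t_0)+\alpha^{-m}\big).$$
With (6), this yields $\|[\varphi]\|\le\varepsilon_d(\|[\psi]\|+\alpha^{-m})$. Multiply by $\Lambda$ and use (6) again. ∎

### 5.2 The space available to new spheres

The following rearrangement estimate is of a kind used for sphere packings in [17].

**Lemma 5.3.** *There is $\beta=e^{-cd}$, with an absolute $c>0$, for which the following holds. Let $p_1,p_2\ge0$ have integrals at most $1$, with $p_1\le1/(0.72^mv)$ and $p_2\le1/(0.3^mv)$. Then*
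$$\langle p_1,Kp_2\rangle\le\beta,\qquad|\{Kp_1>\beta\}|\le0.3^mv,\qquad|\{Kp_2>\beta\}|\le0.72^mv.$$

*Proof.* By the Riesz rearrangement inequality and the bathtub principle, $\langle p_1,Kp_2\rangle\le\Pr[|X_1-X_2|<1]$. Here $X_1,X_2$ are independent and uniform in centered balls of squared radii $0.72$ and $0.3$. Their norms and their inner product concentrate exponentially in $d$, so $|X_1-X_2|^2$ concentrates exponentially at $1.02$. This gives the first bound. If one of the other bounds failed, the uniform density on a subset of the stated volume would contradict the first. ∎

Note that $\lambda\le1/(0.72^mv)$. Fix $V$. Until the last step of the proof, we make the **bootstrap assumption**
$$\chi_V(\lambda)\le1+2/d.\tag{7}$$
For an activity $a\le\lambda$ on $V$, write $r=a_\eta$. Call $x$ *free* if $\eta\cap B_x=\emptyset$, so that $r=a\mathbf 1_{\rm free}$ and $q(x)=\Pr[x\text{ is free}]$. Put
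$$\ell(x)=-\ln q(x),\qquad\omega(z,z')=\frac{\Pr[z\text{ and }z'\text{ are free}]}{\sqrt{q(z)q(z')}}\le1.$$
Call $z$ *deep* if $\ell(z)\ge d^3$.

**Lemma 5.4.** *Under (7), every activity $a\le\lambda$ on $V$ satisfies:*

- **(a)** *$\mathrm{Var}F\le3\,\mathcal E(F)$ for all bounded $F$.*
- **(b)** *$\mathrm E\prod_{x\in\eta}(1-y(x))\le\exp(-\frac12\int y\rho)$ for $0\le y\le1$. Moreover, $\frac12K\rho\le\ell\le1+d\,K\rho$.*
- **(c)** *$\Pr[x\text{ is free and }Kr(x)>d^9]\le e^{-d^4}$ for all $x$.*
- **(d)** *If $z$ is deep, then $|\{z':\omega(z,z')\ge e^{-2d}\}|\le0.3^mv$.*

*Proof.* **(a)** In (5), use Lemma 3.1 for $\theta\le e^{-m}$ and (7) for larger $\theta$. The integral is at most $2\Lambda e^{-m}+1<\ln3$.

**(b)** Let $\varphi(s)=\ln Z(a)-\ln Z((1-sy)a)$. By (3) and $\chi_V\le2$, we have $\varphi''\ge-\varphi'/(1-s)$. So $\varphi'(s)\ge(1-s)\int y\rho$, and integration proves the first claim. Taking $y=\mathbf 1_{B_x}$ gives the lower bound on $\ell$.

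For the upper bound, let $n(\theta)$ be the expected number of points in $B_x$ after multiplying the activity there by $\theta$. This function is nondecreasing, and $n(\theta)\le\theta\Lambda$. Hence
$$\ell(x)=\int_0^1n(\theta)\,\frac{d\theta}\theta\le e^{-d}\Lambda+d\,n(1)\le1+d\,K\rho(x).$$

**(c)** By (b), we may assume $K\rho(x)\le2d^4$. Let $Y=|\eta\cap B_x|$ and $G(s)=\mathrm Ee^{s\sqrt Y}$. We first bound the moments of $Y$ by the standard argument of [18]. Since $Y(\sqrt Y-\sqrt{Y-1})^2\le1$ for $Y\ge1$, part (a) and (1) give
$$G(s)-G(s/2)^2\le\tfrac34s^2G(s).$$
Iterating from $s=1$ yields $G(1)=O(e^{\sqrt{\mathrm EY}})$. Therefore $(\mathrm EY^k)^{1/k}=O(k^2+\mathrm EY)$, which is $O(d^8)$ for $k=d^4$.

Put $R=Kr(x)$. If $R\ge1$, then $p=r\mathbf 1_{B_x}/R$ is a probability density bounded by $\lambda$. By Lemma 5.3, $k$ independent points from $p$ have all pairwise distances at least $1$ with probability at least $1-k^2\beta\ge1/2$. Applying (1) $k$ times gives $\mathrm EY^k\ge\frac12\mathrm E[R^k\mathbf 1_{R\ge1}]$. Thus
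$$\Pr[R>d^9]\le2\,(O(1/d))^{d^4}\le e^{-d^4}.$$

**(d)** Write $\ell=\ell(z)$, and suppose $\omega(z,z')\ge e^{-2d}$. The numerator of $\omega$ is at most $\min\{q(z),q(z')\}$. Hence $|\ell(z')-\ell|\le4d$, and $z'$ is free with probability at least $e^{-4d}$ under $\mu^z$. Note that $\mu^z$ is $\mu$ conditioned on $z$ being free. Applying (b) to $\mu$ and to $\mu^z$ gives
$$K\rho(z')\ge\ell/d-5,\qquad K\rho^z(z')\le8d.$$

Suppose there is a set of such points $z'$ of volume $0.3^mv$. Let $p$ be its uniform density, and put $g=Kp\cdot\mathbf 1_{Kp\le\beta}$. By Lemma 5.3, the truncation removes at most $\lambda\,0.72^mv\le1$ from $\int\rho\,Kp$. So $\int g\rho\ge\ell/d-6$ and $\int g\rho^z\le8d$.

Now use Jensen's inequality, and then (b) with $y=1-e^{-g/\beta}\ge g/(2\beta)$:
$$e^{-\ell-8d/\beta}\le q(z)\,\mathrm E^ze^{-S_g/\beta}\le\mathrm Ee^{-S_g/\beta}\le e^{-(\ell/d-6)/(4\beta)}.$$
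Thus $\ell/d-6\le4\beta\ell+32d$, which is impossible for $\ell\ge d^3$. ∎

### 5.3 Closing the bootstrap

Define an operator $M$ on $L^2(\rho)$ by $Mg(x)=\mathrm E^x[K(rg)(x)]$. It is bounded by (2). It is self-adjoint because, by (1),
$$\langle f,Mg\rangle_\rho=\mathrm E\langle rf,K(rg)\rangle.$$
With $c(z,z')=\int K(z,x)K(z',x)r(x)\,dx$, define the nonnegative quadratic form
$$\begin{aligned}Q(g)&=\mathrm E\iint r(x)r(y)\Big(\int K(x,z)K(y,z)\,r(z)g(z)\,dz\Big)^2dx\,dy\\&=\mathrm E\iint r(z)r(z')\,c(z,z')^2\,g(z)g(z')\,dz\,dz'.\end{aligned}$$

**Lemma 5.5.** *Under (7), we have $M\succeq-\varepsilon_d$ and $Q(g)\le\varepsilon_d\|g\|_\rho^2$.*

*Proof.* Write $g=g_0+g_1$, where $g_0$ is the restriction of $g$ to the deep points. It suffices to treat the two parts separately and to bound the cross term of $M$.

*Deep points.* We have $\mathrm E[r(z)r(z')]\le\lambda\,\omega(z,z')\sqrt{\rho(z)\rho(z')}$. For deep $z$, Lemma 5.4(d) gives
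$$\lambda\int_{|z'-z|<2}\omega(z,z')\,dz'\le\Lambda\big(0.3^m+2^de^{-2d}\big)\le2\Lambda\,0.3^m.$$
Also, $c\le\Lambda$, and $c(z,z')=0$ for $|z-z'|\ge2$. For every $f$, the Schur test now yields
$$|\langle g_0,Mf\rangle_\rho|\le\big(2\Lambda^20.3^m\big)^{1/2}\|g_0\|_\rho\|f\|_\rho,\qquad Q(g_0)\le2\Lambda^30.3^m\|g_0\|_\rho^2.$$
Both factors are exponentially small, since $0.3/0.72^3<0.81$.

*Other points.* Put $\tilde r=r\mathbf 1_{Kr\le d^9}$. On the support of $g_1$ we have $a\le e^{d^3}\rho$. Replace every $r$ by $\tilde r$ in $\langle g_1,Mg_1\rangle_\rho$ and in $Q(g_1)$. By Lemma 5.4(c) and the Schur test, this changes each of them by at most
$$4(1+\Lambda)^3e^{-d^4}\int ag_1^2\le\varepsilon_d\|g_1\|_\rho^2.$$

On the support of $\tilde r$ we have $K\tilde r\le d^9$, so $\|\tilde r^{1/2}K\tilde r^{1/2}\|\le d^9$. Lemma 5.2 therefore gives, for every configuration,
$$\langle\tilde rg_1,K(\tilde rg_1)\rangle\ge-\varepsilon_d\int\tilde rg_1^2.$$

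Let $\tilde c$ be defined like $c$, with $\tilde r$ in place of $r$, and suppose $\tilde r(z)>0$. Then $\tilde c(z,\cdot)\le d^9$ and $\int\tilde r\,\tilde c(z,\cdot)\le d^{18}$. Lemma 5.3 with $p_1=\tilde r\mathbf 1_{B_z}/d^9$ shows that $\tilde c(z,\cdot)\le d^9\beta$ outside a set of volume $0.3^mv$. Hence
$$\int\tilde r(z')\,\tilde c(z,z')^2\,dz'\le d^{27}\beta+d^{18}\Lambda\,0.3^m\le\varepsilon_d.$$
So the modified integrand of $Q(g_1)$ integrates to at most $\varepsilon_d\int\tilde rg_1^2$. Taking expectations and using $\mathrm E\tilde r\le\rho$ finishes the proof. ∎

*Proof of Theorem 1.3.* We first show that (7) improves itself to $\chi_V(\lambda)\le1+1/d$. Fix $a\le\lambda$. Let $\Sigma$ be the operator on $L^2(\rho)$ with $\langle f,\Sigma g\rangle_\rho=\mathrm{Cov}(S_f,S_g)$. By (7), $\|\Sigma\|\le2$.

For bounded $g$, put $W=\int rg+S_{Mg}$. Identity (1) gives $\mathrm{Cov}(S_f,S_g-\int rg)=\langle f,g\rangle_\rho$, and therefore
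$$\langle f,\Sigma(1+M)g\rangle_\rho=\langle f,g\rangle_\rho+\mathrm{Cov}(S_f,W).\tag{8}$$
We bound the variance of $W$ by a second-order Poincaré argument. The difference $D_xW=Mg(x)-K(rg)(x)$ has mean zero under $\mu^x$, and
$$D_yD_xW=\int K(x,z)K(y,z)\,r(z)g(z)\,dz.$$
Apply Lemma 5.4(a), first to $\mu$ and then to each $\mu^x$:
$$\mathrm{Var}\,W\le3\int\rho(x)\,\mathrm{Var}^x(D_xW)\,dx\le9\,Q(g)\le\varepsilon_d\|g\|_\rho^2.$$
By (8), $\|\Sigma(1+M)\|\le1+\varepsilon_d$. By Lemma 5.5, $\|(1+M)^{-1}\|\le1+\varepsilon_d$. Hence $\|\Sigma\|\le1+1/d$, as claimed.

It remains to remove the assumption. A packing in $V$ has at most $n_V<\infty$ points. For $s\ge1$, the density of $\mu_{sa}$ with respect to $\mu_a$ thus lies in $[s^{-n_V},s^{n_V}]$. Consequently,
$$\chi_V(s\lambda)\le s^{2n_V}\chi_V(\lambda).$$
By Lemma 3.1, $\chi_V(\lambda)\le1+1/d$ for small $\lambda$. Increase $\lambda$ repeatedly by a factor $s>1$ with $s^{2n_V}(1+1/d)\le1+2/d$. Each step preserves (7), which then improves back to $1+1/d$. After finitely many steps we reach $\lambda=\alpha^m/v$.

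The required lower bound on $d$ depends only on $\alpha$, so the conclusion holds for every $V$. The bound on the spectral gap is Lemma 5.4(a). ∎

**Remark 5.6.** The growth of $\lambda_*C_\phi$ is at most exponential. Fix a small $\delta>0$, put $s=(1+2\delta)/\sqrt2$, and choose $R$ with $(s+2\delta)^2+4R^2<1$. For $z$ in a box of $\mathbb Z^2$, form the cell that is the product of the disk of radius $\delta$ around $sz$ with the centered ball of radius $R$ in $\mathbb R^{d-2}$.

Two points conflict exactly when their cells are equal or adjacent. So the occupied cells follow the hard-core model on that box, with activity $\lambda$ times the volume of a cell. For a large constant activity, its Glauber dynamics mixes in superpolynomial time [19], which rules out a uniform bound in (5). Since $R^2$ can be arbitrarily close to $1/8$, we get
$$(\alpha_0-o(1))^{d/2}\le\lambda_*C_\phi\le(8+o(1))^{d/2}.$$
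Determining the correct base remains open.

## References

1. T. Friedrich, A. Göbel, M. Katzmann, M. S. Krejca, M. Pappik. Sampling repulsive Gibbs point processes using random graphs. arXiv:2204.01793.
2. M. Michelen, W. Perkins. Potential-weighted connective constants and uniqueness of Gibbs measures. arXiv:2109.01094.
3. M. Michelen, W. Perkins. Strong spatial mixing for repulsive point processes. *J. Stat. Phys.*, 2022.
4. K. Anand, A. Göbel, M. Pappik, W. Perkins. Perfect sampling for hard spheres from strong spatial mixing. arXiv:2305.02450.
5. A. Kuchukova, S. S. Vempala, D. J. Zhang. Sampling sphere packings with continuum Glauber dynamics. arXiv:2601.18748.
6. Y. Kondratiev, T. Kuna, N. Ohlerich. Spectral gap for Glauber type dynamics for a special class of potentials. *Electron. J. Probab.*, 2013.
7. A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, L. Schiller. Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps. arXiv:2606.28009.
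8. Y. Chen, R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. *FOCS*, 2022.
9. X. Chen, Z. Chen, Y. Yin, X. Zhang. Rapid mixing at the uniqueness threshold. arXiv:2411.03413.
10. P. Dai Pra, G. Posta. Entropy decay for interacting systems via the Bochner–Bakry–Émery approach. *Electron. J. Probab.*, 2013.
11. X. Chen, W. Feng, Y. Yin, X. Zhang. Optimal mixing for two-state anti-ferromagnetic spin systems. *FOCS*, 2022.
12. K. Bringmann, R. Keusch, J. Lengler. Geometric inhomogeneous random graphs. *Theoret. Comput. Sci.*, 2019.
13. A. Sly, N. Sun. The computational hardness of counting in two-spin models on $d$-regular graphs. *FOCS*, 2012.
14. L. Ripani. Convexity and regularity properties for entropic interpolations. arXiv:1711.08230.
15. G. Clerc, G. Conforti, I. Gentil. Long-time behaviour of entropic interpolations. arXiv:2007.07594.
16. G. N. Watson. *A Treatise on the Theory of Bessel Functions*. Cambridge University Press, 1944.
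17. I. Gil Fernández, J. Kim, H. Liu, O. Pikhurko. New lower bounds on kissing numbers and spherical codes in high dimensions. Preprint, 2021.
18. S. Aida, D. Stroock. Moment estimates derived from Poincaré and logarithmic Sobolev inequalities. *Math. Res. Lett.*, 1994.
19. D. Randall. Slow mixing of Glauber dynamics via topological obstructions. *SODA*, 2006.
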